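\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\R}{\mathscr R}
\newcommand{\Parts}{\mathscr P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\def\s{{\mathfrak s}}
\def\t{{\mathfrak t}}
\def\u{{\mathfrak u}}
\def\v{{\mathfrak v}}
\newcommand{\tlam}{{\mathfrak t^{\blam}}}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Shape}{Shape}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\len}{len}

\theoremstyle{plain}
\newtheorem*{THEOREM}{Main Theorem}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
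\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[A short proof of graded cellularity]{A short proof of graded cellularity for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the homogeneous elements of Hu and Mathas form a graded cellular basis of the cyclotomic Khovanov--Lauda--Rouquier algebras of type~$A$. The proof works over every commutative ring and comes down to evaluating two determinants.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Khovanov and Lauda~\cite{KL1,KL2} and Rouquier~\cite{R} introduced graded algebras $\R_n$, with cyclotomic quotients $\R_n^\Lambda$, in order to categorify quantum groups and their highest weight modules. In type~$A$, Brundan and Kleshchev~\cite{BK} identified these quotients with cyclotomic Hecke algebras. Brundan, Kleshchev and Wang~\cite{BKW} then graded the Specht modules and predicted that they come from a homogeneous cellular basis. Hu and Mathas~\cite{HM} found such a basis. This paper derives their theorem from the defining relations of $\R_n^\Lambda$.

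The algebra $\R_n^\Lambda$ depends on an integer $e\in\{0,2,3,\dots\}$ and a dominant weight $\Lambda$ of level~$\ell$, and it has generators $\psi_r$, $y_r$ and $e(\bi)$. Let $\Parts_n$ be the set of $\ell$-multipartitions of~$n$. Each $\blam\in\Parts_n$ determines an idempotent $e_\blam$ and a monomial $y_\blam$, and each standard tableau $\t\in\Std(\blam)$ determines a permutation $d(\t)$ and an integer $\deg\t$. The Hu--Mathas elements are $\psi_{\s\t}=\psi_{d(\s)}^*e_\blam y_\blam\psi_{d(\t)}$; see Definition~\ref{psi}.

\begin{THEOREM}
Let $\OO$ be a commutative ring and let $e\in\{0,2,3,\dots\}$. Then
\[\{\,\psi_{\s\t}\mid \s,\t\in\Std(\blam),\ \blam\in\Parts_n\,\}\]
is a graded cellular basis of the $\OO$-algebra $\R_n^\Lambda$ for the dominance order, and $\psi_{\s\t}$ has degree $\deg\s+\deg\t$.
\end{THEOREM}

In~\cite{HM} the ring $\OO$ is a domain and $e$ is zero, prime or invertible in~$\OO$. Li~\cite{Li} removed these restrictions, so it is the proof that is new here and not the statement.

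We know of four earlier approaches. Hu and Mathas compare their elements with the Murphy basis of the Hecke algebra, using the isomorphism of~\cite{BK}, a lifting of idempotents and results from~\cite{BKW}. Li builds on their theorem with a long diagrammatic induction. Bowman~\cite{Bow} and Mathas and Tubbenhauer~\cite{MT} obtain cellular bases by straightening diagrams in Webster's larger weighted algebras~\cite{W}. Evseev and Mathas~\cite{EM}, following~\cite{HM2}, deform $\R_n^\Lambda$ to an algebra which is generically semisimple. They return to the integral algebra using two dual families of elements, a symmetrizing form and the general structure theory that begins with Kang and Kashiwara~\cite{KK}. Li and Shi~\cite{LS} have recently paired two such families in the setting of superalgebras.

Our proof is closest to that of Evseev and Mathas. The deformation, its seminormal form, the triangularity of the $\psi$-elements and the idea of testing integrality against a bilinear form all come from~\cite{EM}, and we reprove what we need. These give linear independence easily. The difficulty is to show that the $\psi_{\s\t}$ span, and we settle it with two determinants.
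\begin{enumerate}
\item Over a field $K$, the passage from $\R_n^\Lambda$ to $\R_{n+1}^\Lambda$ is described by \emph{square} matrices over~$K[z]$. The grading gives the degrees of their determinants, and hence $\dim\R_n^\Lambda=\ell^nn!$.
\item A partial fraction expansion shows that an explicit linear form on the deformed algebra takes integral values. The Gram determinant of the $\psi$-elements \emph{against themselves} is $\pm1$, by an involution on tableaux. So they span the image of the deformed algebra in its seminormal representation.
\end{enumerate}
The matrices in~(1) come from the presentation of induced modules used by Kang and Kashiwara, but we need only its easy, right exact, part. The resulting dimension formula is known; see~\cite{HS} for a derivation from categorification. The partial fractions in~(2) are a version of Kerov's transition measure~\cite{Ker}, and the induction in which they appear is modelled on the construction of Markov traces.

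We quote only two results: the basis theorem for the non-cyclotomic algebra $\R_n$, and the Robinson--Schensted count of pairs of standard tableaux. The proof uses no Hecke algebras, Garnir relations, categorification or second basis, and it treats all $e$ and all characteristics together.

Section~2 defines the algebras and computes the first determinant. Section~3 introduces the elements $\psi_{\s\t}$ and their seminormal matrices. Section~4 computes the second determinant and deduces the Main Theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Khovanov--Lauda--Rouquier algebras and their dimensions}

This section fixes notation and finds the dimension of $\R_n^\Lambda$ over an arbitrary field.

\subsection{Generators and relations}
Let $I=\Z/e\Z$, and let $a_{ij}=2\delta_{ij}-\delta_{j,i+1}-\delta_{i,j+1}$ be the entries of the Cartan matrix. Write $\Lambda(i)$ for the value of $\Lambda$ on the $i$th simple coroot. Fix a \textbf{multicharge} $(\kappa_1,\dots,\kappa_\ell)\in I^\ell$, so that $\Lambda(i)=\#\{l\mid\kappa_l=i\}$.

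Let $\OO$ be a commutative ring and let $x\in\OO$. Put $Q_{ii}=0$ and
\[Q_{ij}(y,z)=(z-y-x)^{\delta_{j,i+1}}(y-z-x)^{\delta_{i,j+1}}\qquad\text{for }i\ne j.\]
Then $Q_{ij}(y,z)=Q_{ji}(z,y)$. Let $s_r=(r,r+1)\in\Sym_n$.

\begin{Defn}[\cite{KL1,KL2,R}]\label{relations}
The $\OO$-algebra $\R_n$ is generated by $\psi_1,\dots,\psi_{n-1}$, $y_1,\dots,y_n$ and $e(\bi)$, for $\bi\in I^n$, with the following relations. The $e(\bi)$ are orthogonal idempotents with sum~$1$, the $y_r$ commute with each other and with the $e(\bi)$, and
\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad
\psi_ry_k=y_k\psi_r\ \ (k\ne r,r+1),\qquad
\psi_r\psi_k=\psi_k\psi_r\ \ (|r-k|>1),\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=\delta_{i_ri_{r+1}}e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi),\\
\psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)
=\delta_{i_ri_{r+2}}\frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_{r+2}-y_r}\,e(\bi).
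\end{gather*}
The \textbf{cyclotomic algebra} $\R_n^\Lambda=\R_n^\Lambda(\OO)$ is obtained by taking $x=0$ and factoring out the two-sided ideal generated by $\omega=\sum_\bi y_1^{\Lambda(i_1)}e(\bi)$.
\end{Defn}

For $x=0$ these are the relations of \cite[Definition~3.1]{HM}. They are homogeneous for $\deg e(\bi)=0$, $\deg y_r=2$ and $\deg\psi_re(\bi)=-a_{i_ri_{r+1}}$. When $e=0$ the set $I^n$ is infinite, and as usual the algebra means the direct sum of the algebras defined in this way on the $\Sym_n$-orbits in~$I^n$. We set $\R_0=\R_0^\Lambda=\OO$. The presentation shows that $\R_n^\Lambda(\OO)=\R_n^\Lambda(\Z)\otimes_\Z\OO$, and that there is an anti-involution $*$ fixing the generators.

\begin{Theorem}[{Basis theorem \cite[Theorem~2.5]{KL1}, \cite{KL2}, \cite[Theorem~3.7]{R}}]\label{PBW}
For each $w\in\Sym_n$ choose a reduced expression $w=s_{r_1}\dots s_{r_m}$ and put $\psi_w=\psi_{r_1}\dots\psi_{r_m}$. Then the elements $\psi_wy_1^{k_1}\dots y_n^{k_n}e(\bi)$, for $w\in\Sym_n$, $k_1,\dots,k_n\ge0$ and $\bi\in I^n$, form an $\OO$-basis of $\R_n$.
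\end{Theorem}

For $i\in I$ let $\varepsilon_i=\sum_{\bj\in I^n}e(j_1,\dots,j_n,i)$. The algebra $\R_n$ acts on $\R_{n+1}$ through the generators with the same names, with $e(\bj)$ acting as $\sum_ie(j_1,\dots,j_n,i)$. This action commutes with $\varepsilon_i$ and~$y_{n+1}$. Let $P$ be the subalgebra of $\R_{n+1}$ generated by all generators except~$\psi_1$. Choosing reduced expressions adapted to the cosets of $\langle s_1,\dots,s_{n-1}\rangle$, or of $\langle s_2,\dots,s_n\rangle$, gives
\begin{equation}\label{cosets}
\R_{n+1}\varepsilon_i=\bigoplus_{r=0}^n\bigoplus_{k\ge0}\psi_{r+1}\dots\psi_ny_{n+1}^k\varepsilon_i\,\R_n
\qquad\text{and}\qquad
\R_{n+1}=\sum_{r=0}^n\psi_r\dots\psi_1P.
\end{equation}
In the first formula each summand is a copy of the right regular $\R_n$-module.

\subsection{The dimension of $\R_n^\Lambda$}
In this subsection $x=0$.

\begin{Lemma}[{cf.\ \cite[Lemma~2.1]{BK}}]\label{nilpotent}
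Each $y_re(\bi)$ is nilpotent in $\R_n^\Lambda$. Hence the summand of $\R_n^\Lambda$ belonging to any $\Sym_n$-orbit in $I^n$ is a finitely generated $\OO$-module.
\end{Lemma}

\begin{proof}
The cyclotomic relation gives the case $r=1$. Suppose that $y_r^m$ kills $e(\bi)$ and $e(s_r\bi)$. If $i_r\ne i_{r+1}$ then
\[y_{r+1}^mQ_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi)=\psi_ry_r^m\psi_re(\bi)=0.\]
Modulo $y_r$ the polynomial on the left is $\pm$ a power of $y_{r+1}$, so $y_{r+1}e(\bi)$ is nilpotent. If $i_r=i_{r+1}$, put $\phi=(1+(y_r-y_{r+1})\psi_r)e(\bi)$. The relations give $\phi^2=e(\bi)$ and $\phi y_{r+1}=y_r\phi$, so $y_{r+1}^me(\bi)=\phi y_r^m\phi=0$. The second claim now follows from Theorem~\ref{PBW}.
\end{proof}

\begin{Prop}\label{dimension}
If $\OO=K$ is a field then $\dim\R_n^\Lambda=\ell^nn!$.
\end{Prop}

\begin{proof}
Assume this for some $n\ge0$. Choose a homogeneous basis $\mathcal B$ of $\R_n^\Lambda$ in which each element lies in some $e(\bj)\R_n^\Lambda$. Fix $i\in I$ and consider the graded left $\R_{n+1}$-module
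\[M=\R_{n+1}\varepsilon_i\otimes_{\R_n}\R_n^\Lambda.\]
Then $M/\R_{n+1}\omega M\cong\R_{n+1}^\Lambda\varepsilon_i$. Let $z$ be the endomorphism of $M$ given by right multiplication by $y_{n+1}$ on the first factor. By~\eqref{cosets}, $M$ is a free $K[z]$-module with basis
\[g_{r,b}=\psi_{r+1}\dots\psi_n\varepsilon_i\otimes b\qquad(0\le r\le n,\ b\in\mathcal B).\]

The element $\omega$ commutes with $P$. This has two consequences. First, $\omega g_{r,b}=0$ for $r\ge1$, because $\omega b=0$. So the elements $\omega g_{0,b}$ span $\omega M$ over~$K[z]$. Secondly, $P\omega M=\omega M$. By~\eqref{cosets}, therefore, $\R_{n+1}\omega M$ is spanned over $K[z]$ by the elements
\[h_{r,b}=\psi_r\dots\psi_1\,\omega\,g_{0,b}=\psi_r\dots\psi_1\,\omega\,\psi_1\dots\psi_r\,g_{r,b}\qquad(0\le r\le n,\ b\in\mathcal B).\]

Thus $\R_{n+1}^\Lambda\varepsilon_i$ is the cokernel of the square matrix $X$ over $K[z]$ which expresses the $h_{r,b}$ in terms of the~$g_{r,b}$. The cokernel is a torsion module by Lemma~\ref{nilpotent}. So $\det X\ne0$, and the dimension of the cokernel is the degree of $\det X$ in~$z$.

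If $b\in e(\bj)\R_n^\Lambda$ then $g_{r,b}\in e(j_1,\dots,j_r,i,j_{r+1},\dots,j_n)M$. Hence $h_{r,b}$ is homogeneous of degree $\deg g_{r,b}+2(\Lambda(i)-a_{ij_1}-\dots-a_{ij_r})$. Every term in the expansion of $\det X$ has degree $\sum_{r,b}(\deg h_{r,b}-\deg g_{r,b})$, and $\deg z=2$. Therefore
\[\dim\R_{n+1}^\Lambda\varepsilon_i=\sum_{\bj\in I^n}\sum_{r=0}^n\big(\Lambda(i)-a_{ij_1}-\dots-a_{ij_r}\big)\dim e(\bj)\R_n^\Lambda.\]
Now sum over $i$. Since $\sum_i\Lambda(i)=\ell$ and $\sum_ia_{ij}=0$, we obtain $\dim\R_{n+1}^\Lambda=\ell(n+1)\dim\R_n^\Lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homogeneous elements and the seminormal form}

This section defines the elements $\psi_{\s\t}$, lifts them to a deformation and shows that the lifts are triangular with respect to a basis of matrix units. From now on $x,\xi_1,\dots,\xi_\ell$ are indeterminates,
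\[\ZZ=\Z[x,\xi_1,\dots,\xi_\ell],\]
$\KK$ is the field of fractions of $\ZZ$, and $\R_n$ is the algebra of Definition~\ref{relations} over~$\ZZ$.

\subsection{Tableaux combinatorics}
A \textbf{node} is a triple $A=(p,q,l)$, with row $p\ge1$, column $q\ge1$ and component $1\le l\le\ell$. Its \textbf{residue} and \textbf{content} are
\[\res A=\kappa_l+q-p\in I\qquad\text{and}\qquad c_A=\xi_l+(q-p)x\in\ZZ.\]
An \textbf{$i$-node} is a node of residue~$i$. The nodes with a given content form a \textbf{diagonal}. The node $B=(p',q',l')$ is \textbf{below} $A$, and $A$ is \textbf{above} $B$, if $l'>l$, or if $l'=l$ and $q'-p'<q-p$. Two nodes are \textbf{adjacent} if they lie in the same component and share an edge. Rows are ordered first by $l$ and then by~$p$.

We identify a multipartition with its diagram, which is a set of nodes. A node is \textbf{addable} or \textbf{removable} if adding or removing it gives a multipartition. Each diagonal contains at most one node which is addable or removable. The \textbf{dominance order} on $\Parts_n$ is defined by $\bmu\unrhd\blam$ if, for every row, $\bmu$ has at least as many nodes as $\blam$ in that row and the earlier rows together.

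A \textbf{standard tableau} $\t\in\Std(\blam)$ is a bijection $\blam\to\{1,\dots,n\}$ which increases along the rows and columns of each component. Write $\t_k$ for the subtableau containing $1,\dots,k$, write $c_\t(k)$ and $\res_\t(k)$ for the content and residue of $\t^{-1}(k)$, and put $\res\t=(\res_\t(1),\dots,\res_\t(n))$. The tableau $\tlam$ contains $1,\dots,n$ in order along the successive rows. The group $\Sym_n$ acts on entries from the right, and $d(\t)$ is defined by $\t=\tlam d(\t)$. Let $\len\t$ be the length of~$d(\t)$.

A \textbf{pair} $(\s,\t)$ always means two standard tableaux of the same shape in $\Parts_n$. By the Robinson--Schensted correspondence, applied in each component, there are $\ell^nn!$ pairs.

For a multipartition $\bmu$ and $i,j\in I$ define rational functions
\[F_{\bmu,i}(z)=\frac{\prod_{B\text{ addable }i\text{-node of }\bmu}(z-c_B)}{\prod_{B\text{ removable }i\text{-node of }\bmu}(z-c_B)},
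\qquad
N_{ij}(y,z)=Q_{ij}(y,z)-\frac{\delta_{ij}}{(y-z)^2}.\]
For nodes $A$ and $B$ on different diagonals, with residues $i$ and $j$, we abbreviate $Q_{AB}=Q_{ij}(c_A,c_B)$ and $N_{AB}=N_{ij}(c_A,c_B)$. Both are symmetric in $A$ and~$B$.

\begin{Lemma}\label{add a node}
If $A$ is an addable $j$-node of $\bmu$ then $F_{\bmu\cup A,i}(z)=\pm N_{ji}(c_A,z)F_{\bmu,i}(z)$, where the sign depends only on $i$ and~$j$. Consequently, if $\s\in\Std(\bmu)$ and $\bj=\res\s$ then
\[F_{\bmu,i}(z)=\pm\prod_{l:\,\kappa_l=i}(z-\xi_l)\cdot\prod_kN_{j_ki}(c_\s(k),z),\]
where the sign depends only on $i$ and $\bj$.
\end{Lemma}

\begin{proof}
The node $A=(p,q,l)$ changes from addable to removable, which contributes $(z-c_A)^{-2}$ if $i=j$. The only other nodes affected are those adjacent to~$A$. Either $(p,q+1,l)$ becomes addable or $(p-1,q,l)$ stops being removable, but not both. This contributes $z-c_A-x$ if $i=j+1$. In the same way, the other two adjacent nodes contribute $z-c_A+x$ if $i=j-1$. The second formula follows by adding the nodes of $\s$ one at a time.
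\end{proof}

If $A$ is an addable $i$-node of $\bmu$, factor $F_{\bmu,i}(z)=(z-c_A)F^-(z)F^+(z)$, where $F^-$ collects the nodes below $A$ and $F^+$ those above. Put $\gamma(\bmu,A)=F^-(c_A)$ and $\gamma'(\bmu,A)=F^+(c_A)$. These are non-zero homogeneous elements of~$\KK$.

\begin{Defn}[cf.\ \cite{BKW,EM,HM}]\label{gamma}
For a standard tableau $\t$ with $n$ entries set
\[\gamma_\t=\prod_{k=1}^n\gamma\big(\Shape\t_{k-1},\t^{-1}(k)\big)
\qquad\text{and}\qquad
\gamma'_\t=\prod_{k=1}^n\gamma'\big(\Shape\t_{k-1},\t^{-1}(k)\big).\]
Let $\Add_\t(k)$ be the set of addable nodes occurring in the $k$th factor of~$\gamma_\t$. The \textbf{degree} $\deg\t$ is the total degree of $\gamma_\t$ in $x,\xi_1,\dots,\xi_\ell$. That is, it counts the addable nodes occurring in the $n$ factors minus the removable ones.
\end{Defn}

\begin{Remark}\label{conventions}
In \cite[\S4.2]{HM} these nodes are taken from $\Shape\t_k$ in place of $\Shape\t_{k-1}$, and ``below'' means ``in a later row''. The two conventions can differ only at nodes adjacent to $\t^{-1}(k)$, and those do not have residue $\res_\t(k)$. So both conventions give the same nodes and the same degree.
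\end{Remark}

For each standard tableau $\t$ fix an arbitrary reduced expression $d(\t)=s_{r_1}\dots s_{r_m}$, and use it to define $\psi_{d(\t)}$. It gives a path $\tlam,\ \tlam s_{r_1},\ \dots,\ \t$ of tableaux.

\begin{Lemma}\label{path}
Every tableau on this path is standard. If $\u\to\u s_r$ is one of its steps, $A=\u^{-1}(r)$ and $B=\u^{-1}(r+1)$, then $B$ is below $A$ and $\gamma_{\u s_r}=\pm N_{AB}\gamma_\u$.
\end{Lemma}

\begin{proof}
The length of a tableau counts the sets of two nodes whose entries are in the opposite order to their entries in~$\tlam$. So each step of the path reverses two more nodes, and no later step restores them. Since $\t$ is standard, two nodes in the same row or column are never reversed. This proves the first claim, and shows that $A$ precedes $B$ in~$\tlam$.

Both $A$ and $B$ are addable nodes of $\bmu=\Shape\u_{r-1}$. Hence $B$ lies in a later component than $A$, or at least two diagonals below it. Now
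\[\frac{\gamma_{\u s_r}}{\gamma_\u}=\frac{\gamma(\bmu\cup B,A)}{\gamma(\bmu,A)}\cdot\frac{\gamma(\bmu,B)}{\gamma(\bmu\cup A,B)}.\]
Adding $B$ affects only its own diagonal and the two next to it, which are all below~$A$. So the first quotient is $\pm N_{AB}$ by Lemma~\ref{add a node}. Adding $A$ affects only diagonals above $B$, so the second quotient is~$1$.
\end{proof}

\begin{Defn}[{Hu and Mathas \cite[Definition~5.1]{HM}}]\label{psi}
For $\blam\in\Parts_n$ and $\s,\t\in\Std(\blam)$ define elements of $\R_n^\Lambda$ by
\[e_\blam=e(\res\tlam),\qquad y_\blam=\prod_{k=1}^ny_k^{|\Add_\tlam(k)|},\qquad\psi_{\s\t}=\psi_{d(\s)}^*e_\blam y_\blam\psi_{d(\t)}.\]
\end{Defn}

\begin{Cor}\label{degree}
The element $\psi_{\s\t}$ is homogeneous of degree $\deg\s+\deg\t$.
\end{Cor}

\begin{proof}
If $A$ and $B$ have residues $i$ and $j$ then $N_{AB}$ has degree $-a_{ij}$. So $e_\blam\psi_{d(\t)}$ has degree $\deg\t-\deg\tlam$ by Lemma~\ref{path}. No removable nodes occur in $\gamma_\tlam$, by Remark~\ref{conventions}, so $y_\blam$ has degree $2\deg\tlam$.
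\end{proof}

\subsection{The seminormal form}
For nodes $A$ and $B$ on different diagonals put
\[\alpha_{AB}=\frac{\delta_{\res A,\res B}}{c_B-c_A},\qquad
\beta_{AB}=\begin{cases}
0,&\text{if $A$ and $B$ are adjacent},\\
1,&\text{if they are not adjacent and $B$ is below $A$},\\
N_{AB},&\text{if they are not adjacent and $B$ is above $A$}.
\end{cases}\]
Since $N_{AB}=0$ for adjacent nodes, in all cases
\begin{equation}\label{alpha beta}
\alpha_{BA}=-\alpha_{AB}\qquad\text{and}\qquad\beta_{AB}\beta_{BA}=N_{AB}=Q_{AB}-\alpha_{AB}^2.
\end{equation}

\begin{Prop}[cf.\ Evseev and Mathas \cite{EM}]\label{seminormal}
Let $V^\blam$ be the $\KK$-vector space with basis $\{f_\t\mid\t\in\Std(\blam)\}$. Then $V^\blam$ is a right $\R_n$-module with
\[f_\t e(\bi)=\delta_{\bi,\res\t}f_\t,\qquad f_\t y_r=c_\t(r)f_\t,\qquad f_\t\psi_r=\alpha_{AB}f_\t+\beta_{AB}f_{\t s_r},\]
where $A=\t^{-1}(r)$ and $B=\t^{-1}(r+1)$. The elements $\prod_{l:\,\kappa_l=i_1}(y_1-\xi_l)\,e(\bi)$ act as zero.
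\end{Prop}

\begin{proof}
If $\t s_r$ is not standard then $A$ and $B$ are adjacent, so that term is absent. Two entries on the same diagonal of a standard tableau differ by at least~$3$. So the nodes $A$, $B$ and $C=\t^{-1}(r+2)$ lie on different diagonals, and all of the scalars below are defined.

The last claim and the relations up to the first displayed line of Definition~\ref{relations} are clear. The second line says that $\alpha_{AB}(c_B-c_A)=\delta_{\res A,\res B}$, and the third follows from~\eqref{alpha beta}. For the braid relation put
\[\Delta=\alpha_{AB}\alpha_{BC}-\alpha_{AC}(\alpha_{AB}+\alpha_{BC}).\]
Expand $f_\t(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})$. The terms indexed by $\t s_rs_{r+1}$, $\t s_{r+1}s_r$ and $\t s_rs_{r+1}s_r$ cancel, and by~\eqref{alpha beta} what remains is
\[\Delta\big((\alpha_{AB}-\alpha_{BC})f_\t+\beta_{AB}f_{\t s_r}-\beta_{BC}f_{\t s_{r+1}}\big)+\alpha_{AC}(Q_{AB}-Q_{BC})f_\t.\]
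The last term is the one required, so it is enough to see that $\Delta=0$. If the three residues are equal this holds because $\alpha_{AC}^{-1}=\alpha_{AB}^{-1}+\alpha_{BC}^{-1}$. Otherwise at most one of $\alpha_{AB}$, $\alpha_{BC}$ and $\alpha_{AC}$ is non-zero.
\end{proof}

Let $\mathcal S=\bigoplus_{\blam\in\Parts_n}\End_\KK(V^\blam)$, acting on the right, and let $\mathcal A$ be the image of $\R_n$ in~$\mathcal S$. For $h$ in $\R_n$ or $\mathcal S$ define its matrix entries by $f_\s h=\sum_\t h_{\s\t}f_\t$, and let $E_{\s\t}$ be the corresponding matrix units.

Let $\ZZ\to\Z$ send $x,\xi_1,\dots,\xi_\ell$ to zero. By the last claim of Proposition~\ref{seminormal}, matching the generators gives a surjective homomorphism
\begin{equation}\label{pi}
\pi\colon\R_n^\Lambda(\Z)\longrightarrow\mathcal A\otimes_\ZZ\Z.
\end{equation}
It sends $\psi_{\s\t}$ to $\Psi_{\s\t}\otimes1$, where
\[\Psi_{\s\t}=\psi_{d(\s)}^*Y_\blam\psi_{d(\t)}\in\mathcal A
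\qquad\text{and}\qquad
Y_\blam=e_\blam\prod_{k=1}^n\prod_{B\in\Add_\tlam(k)}(y_k-c_B).\]
Write $(\u,\v)\succ(\s,\t)$ if $\Shape\u\rhd\Shape\s$, or if the shapes are equal and $\len\u+\len\v<\len\s+\len\t$. The first step of the next proof is the idea behind \cite[Lemma~4.13]{HM}.

\begin{Lemma}\label{triangular}
The element $Y_\blam$ acts on $V^\blam$ as $\gamma_\tlam E_{\tlam\tlam}$, and it acts on $V^\bmu$ as zero unless $\bmu\unrhd\blam$. Moreover,
\[\Psi_{\s\t}\in\pm\gamma_\s E_{\s\t}+\sum_{(\u,\v)\succ(\s,\t)}\KK E_{\u\v}.\]
In particular, the $\Psi_{\s\t}$ form a $\KK$-basis of $\mathcal S$.
\end{Lemma}

\begin{proof}
The element $Y_\blam$ is diagonal, and $f_\tlam Y_\blam=\gamma_\tlam f_\tlam$. Suppose that $f_\u Y_\blam\ne0$, so that $\res\u=\res\tlam$. We claim that no entry lies in a later row of $\u$ than of~$\tlam$. If not, let $k$ be the least entry which does, and suppose that it lies in row $p$ of component $l$ of~$\tlam$. In $\u$, all smaller entries lie in this row or earlier ones. So $B=\u^{-1}(k)$ is either $(p+1,1,l)$, or $(1,1,m)$ for some $m>l$. In both cases $B$ is an addable node of $\Shape(\tlam)_k$ of residue $\res_\tlam(k)$, so $B\in\Add_\tlam(k)$ by Remark~\ref{conventions}. Then the factor $y_k-c_B$ kills $f_\u$, a contradiction. The claim shows that $\Shape\u\unrhd\blam$, with equality only if $\u=\tlam$.

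Consequently $\Psi_{\s\t}$ also vanishes on $V^\bmu$ unless $\bmu\unrhd\blam$, and on $V^\blam$ its $(\u,\v)$-entry is
\[(\psi_{d(\s)}^*)_{\u\tlam}\cdot\gamma_\tlam\cdot(\psi_{d(\t)})_{\tlam\v}.\]
Each $\psi_r$ either keeps a tableau or applies $s_r$ to it. So this entry is zero unless $\u=\s$ or $\len\u<\len\s$, and also $\v=\t$ or $\len\v<\len\t$. When $(\u,\v)=(\s,\t)$ every $s_r$ must be applied. By Lemma~\ref{path}, the coefficients $\beta$ on the way from $\tlam$ to $\t$ are all~$1$. Those on the way from $\s$ back to $\tlam$ are the scalars $N_{AB}$, whose product is $\pm\gamma_\s/\gamma_\tlam$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A unimodular form and the graded cellular basis}

In this section we show that the $\Psi_{\s\t}$ span $\mathcal A$ over $\ZZ$, and then that $\pi$ is an isomorphism.

\subsection{An integral linear form}
For $h$ in $\R_n$ or $\mathcal S$ define
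\[\tau_n(h)=\sum_{\blam\in\Parts_n}\sum_{\t\in\Std(\blam)}\frac{h_{\t\t}}{\gamma_\t\gamma'_\t}.\]
This is essentially the symmetrizing form of~\cite{EM}. We do not need to know that it is a trace.

\begin{Prop}\label{integral}
If $h\in\R_n$ then $\tau_n(h)\in\ZZ$.
\end{Prop}

\begin{proof}
This is clear for $n=0$. Assume it for~$n$. The relations show that $(\psi_ny_{n+1}^k-y_n^k\psi_n)e(\bi)$ is a polynomial in $y_n$ and $y_{n+1}$ times~$e(\bi)$. So, by~\eqref{cosets}, $\R_{n+1}$ is spanned by the elements $hgh'$, where $h,h'\in\R_n$ and $g=y_{n+1}^k\varepsilon_i$ or (if $n\ge1$) $g=\psi_n\varepsilon_i$. Fix such an element.

Let $\bmu\in\Parts_n$ and $\s,\t\in\Std(\bmu)$. If $B$ is an addable node of $\bmu$, write $\s\cup B$ for the tableau obtained by placing $n+1$ in~$B$. The $(\s\cup B,\t\cup B)$-entry of $g$ is zero unless $\s=\t$ and $\res B=i$. In that case it is $\varphi_\s(c_B)$, where
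\[\varphi_\s(z)=z^k\qquad\text{or}\qquad\varphi_\s(z)=\frac{\delta_{i,\res_\s(n)}}{z-c_\s(n)},\]
according to the choice of~$g$. The elements $h$ and $h'$ do not move $n+1$, and for fixed $B$ they act on the vectors $f_{\t\cup B}$ just as they act on the~$f_\t$. Therefore
\[\tau_{n+1}(hgh')=\sum_{(\s,\t)}\frac{h_{\t\s}\,p_\s\,h'_{\s\t}}{\gamma_\t\gamma'_\t},
\qquad\text{where}\qquad
p_\s=\sum_B\frac{\varphi_\s(c_B)}{\gamma(\bmu,B)\gamma'(\bmu,B)}\]
and $B$ runs over the addable $i$-nodes of $\bmu=\Shape\s$.

The function $\varphi_\s/F_{\bmu,i}$ has at most simple poles at the points $c_B$, and no other finite poles. Indeed, if $\varphi_\s$ has a pole then $\s^{-1}(n)$ is a removable $i$-node of $\bmu$, so $1/F_{\bmu,i}$ vanishes there. The summands of $p_\s$ are the coefficients of the $(z-c_B)^{-1}$ in the partial fraction decomposition of this function. Hence $p_\s$ is the coefficient of $z^{-1}$ in the expansion of $\varphi_\s/F_{\bmu,i}$ at infinity.

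Now use the second formula of Lemma~\ref{add a node}. Up to sign, it writes this function, when it is non-zero, as a product of integer powers of $z$, $z-\xi_l$, $z-c_\s(r)$ and $z-c_\s(r)\pm x$. The sign and the exponents depend on $\s$ only through $\bj=\res\s$. Expanding geometric series gives $p_\s=p_\bj(c_\s(1),\dots,c_\s(n))$, for a polynomial $p_\bj$ with coefficients in~$\ZZ$. Let $p=\sum_\bj p_\bj(y_1,\dots,y_n)e(\bj)\in\R_n$, summed over the residue sequences of standard tableaux. Then $\tau_{n+1}(hgh')=\tau_n(hph')\in\ZZ$.
\end{proof}

\subsection{The Gram determinant}
The following symmetry takes the place of a second basis.

\begin{Lemma}\label{symmetry}
We have $\prod_{(\s,\t)}\gamma_\s=\pm\prod_{(\s,\t)}\gamma'_\s$, where both products are over all pairs.
\end{Lemma}

\begin{proof}
Both $\gamma_\s$ and $\gamma'_\s$ are products of factors $(c_A-c_B)^{\pm1}$. Fix $1\le l\le m\le\ell$. Let $\gamma_\s^{lm}$ be the product of the factors of $\gamma_\s$ with $A$ in component $l$ and $B$ in component~$m$. Let $\gamma_\s^{\prime\,lm}$ be the product of the factors of $\gamma'_\s$ with $A$ in component $m$ and $B$ in component~$l$. Every factor is counted for exactly one choice of $l\le m$.

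Let $\sigma$ be the involution on nodes which exchanges $(p,q,l)$ and $(q,p,m)$ and fixes the other components. It permutes the multipartitions and the pairs, and it preserves addable and removable nodes. If $A$ is in component $l$ and $B$ is in component $m$ then
\[c_{\sigma A}-c_{\sigma B}=-(c_A-c_B),\qquad\res\sigma A-\res\sigma B=-(\res A-\res B),\]
and $B$ is below $A$ if and only if $\sigma B$ is above $\sigma A$. Hence $\gamma_\s^{lm}=\pm\gamma_{\sigma\s}^{\prime\,lm}$. Multiply over all pairs, and then over all $l\le m$.
\end{proof}

\begin{Theorem}\label{deformed basis}
The matrix $\big(\tau_n(\Psi_{\s\t}\Psi_{\u\v})\big)$ has determinant $\pm1$, and the $\Psi_{\s\t}$ form a $\ZZ$-basis of~$\mathcal A$.
\end{Theorem}

\begin{proof}
We have $\tau_n(E_{\s\t}E_{\u\v})=\delta_{\t\u}\delta_{\s\v}/(\gamma_\s\gamma'_\s)$, so the Gram matrix of the matrix units has one non-zero entry in each row and column. By Lemmas~\ref{triangular} and~\ref{symmetry},
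\[\det\big(\tau_n(\Psi_{\s\t}\Psi_{\u\v})\big)=\pm\Big(\prod_{(\s,\t)}\gamma_\s\Big)^2\prod_{(\s,\t)}\frac1{\gamma_\s\gamma'_\s}=\pm\prod_{(\s,\t)}\frac{\gamma_\s}{\gamma'_\s}=\pm1.\]
The entries of this matrix lie in $\ZZ$ by Proposition~\ref{integral}, so it is invertible over~$\ZZ$. Given $h\in\mathcal A$, write $h=\sum r_{\s\t}\Psi_{\s\t}$ with $r_{\s\t}\in\KK$. Then $\sum r_{\s\t}\tau_n(\Psi_{\s\t}\Psi_{\u\v})=\tau_n(h\Psi_{\u\v})\in\ZZ$ for every pair $(\u,\v)$. Hence every $r_{\s\t}$ lies in~$\ZZ$.
\end{proof}

\begin{Example}
Take $e=2$, $\ell=1$ and $n=2$. Let $\s$ and $\t$ be the standard tableaux of shapes $(2)$ and~$(1^2)$. Then $\gamma_\s=2x$, $\gamma'_\t=-2x$ and $\gamma'_\s=\gamma_\t=1$. The basis of $\mathcal A$ is $\Psi_{\s\s}=y_2-\xi_1+x$ and $\Psi_{\t\t}=1$, with Gram matrix $\left(\begin{smallmatrix}2x&1\\1&0\end{smallmatrix}\right)$. The two seminormal representations coincide modulo~$2$, but this matrix remains invertible.\hfill$\Diamond$
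\end{Example}

\subsection{The graded cellular basis}
By definition~\cite{GL}, \cite[Definition~2.1]{HM}, the Main Theorem consists of the following four assertions.
\begin{itemize}
\item[(GC$_d$)] Each $\psi_{\s\t}$ is homogeneous of degree $\deg\s+\deg\t$.
\item[(GC$_1$)] The $\psi_{\s\t}$ form an $\OO$-basis of $\R_n^\Lambda$.
\item[(GC$_2$)] For $h\in\R_n^\Lambda$ and $\s,\t\in\Std(\blam)$ we have $\psi_{\s\t}h\equiv\sum_\v r_{\t\v}(h)\psi_{\s\v}$ modulo the span of the basis elements of shape $\bmu\rhd\blam$, with scalars $r_{\t\v}(h)\in\OO$ independent of~$\s$.
\item[(GC$_3$)] The linear map $\psi_{\s\t}\mapsto\psi_{\t\s}$ is an anti-automorphism.
\end{itemize}

\begin{proof}[Proof of the Main Theorem]
All four assertions survive base change, so we may take $\OO=\Z$. Corollary~\ref{degree} is (GC$_d$).

Let $J$ be the kernel of the surjection $\pi$ in~\eqref{pi}. By Theorem~\ref{deformed basis} the target of $\pi$ is free of rank $\ell^nn!$, with basis $\{\pi(\psi_{\s\t})\}$. So $\R_n^\Lambda(\Z)\cong J\oplus\Z^{\ell^nn!}$ as abelian groups, and Proposition~\ref{dimension} gives $J\otimes\mathbb F_p=0$ for every prime~$p$. The ideal $J$ is the direct sum of its intersections with the summands in Lemma~\ref{nilpotent}, and these are finitely generated abelian groups. Hence $J=0$, which proves (GC$_1$). Since $\psi_{\s\t}^*=\psi_{\t\s}$, (GC$_3$) follows.

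As $\pi$ is an isomorphism, it is enough to prove (GC$_2$) for the basis $\{\Psi_{\s\t}\}$ of~$\mathcal A$. Let
\[\mathcal S^{\rhd\blam}=\bigoplus_{\bmu\rhd\blam}\End_\KK(V^\bmu)\qquad\text{and}\qquad W=\mathcal S^{\rhd\blam}\oplus E_{\tlam\tlam}\mathcal S.\]
By Lemma~\ref{triangular} and a count of dimensions, the $\Psi_{\u\v}$ of shape $\bmu\rhd\blam$ form a $\KK$-basis of the two-sided ideal $\mathcal S^{\rhd\blam}$. Together with the $\Psi_{\tlam\v}$ they form a $\KK$-basis of the right ideal~$W$. By Theorem~\ref{deformed basis} the same sets are $\ZZ$-bases of $\mathcal A\cap\mathcal S^{\rhd\blam}$ and $\mathcal A\cap W$. So for $h\in\mathcal A$ there are scalars $r_{\t\v}(h)\in\ZZ$ with
\[\Psi_{\tlam\t}h\equiv\sum_{\v\in\Std(\blam)}r_{\t\v}(h)\Psi_{\tlam\v}\pmod{\mathcal A\cap\mathcal S^{\rhd\blam}}.\]
Multiplying on the left by $\psi_{d(\s)}^*$ gives (GC$_2$).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
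\end{document}
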